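\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\PlCSP}{\operatorname{Pl\text{-}\#CSP}}
\newcommand{\PlHolant}{\operatorname{Pl\text{-}Holant}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EQ}{\mathcal{EQ}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{\bf A Short Proof That Matchgates Are Universal\\ for Planar Boolean \#CSP}
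\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Fu proved that a Boolean counting constraint satisfaction problem with
complex-valued, possibly asymmetric constraints is either tractable, or \#P-hard on
planar instances, or \#P-hard in general but solved on planar instances by a holographic
algorithm with matchgates. We give a short proof of this theorem in full generality.
It uses no earlier dichotomy theorem. The only hardness result it assumes is that counting
independent sets in planar graphs is \#P-hard. The main step shows that from any
non-affine constraint, planar gadgets produce a non-affine external field or a non-affine
Ising interaction.
\end{abstract}

\section{Introduction}

The perfect matchings of a planar graph can be counted in polynomial time by the
Fisher--Kasteleyn--Temperley (FKT) algorithm~\cite{TF,Kas}, which also solves the planar
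Ising model without an external field. On general graphs the same counting problem is
\#P-complete~\cite{Val79}. Valiant's holographic algorithms~\cite{Val02,Val08} extend the
reach of FKT. They change the basis of each local constraint and then realize the new
constraint by a matchgate, a small planar graph whose perfect matchings encode its values.
It is natural to ask whether this method accounts for every problem that planarity makes
easy.

For counting constraint satisfaction problems (\#CSP) on Boolean variables the answer is
yes. Fix a set $\F$ of functions from Boolean tuples to the complex algebraic numbers.
An instance of $\CSP(\F)$ applies functions from $\F$ to tuples of variables, and asks for
the sum, over all assignments, of the product of their values. In $\PlCSP(\F)$ the
incidence graph of variables and constraints is embedded in the plane. Let $\sA$, $\sP$
and $\widehat{\sM}$ denote the affine functions, the product-type functions, and the
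Hadamard transforms of matchgate signatures (Section~\ref{sec:classes}).

\begin{theorem}[Cai and Fu~\cite{CF}]\label{thm:intro}
Let $\F$ be any set of functions on Boolean variables with complex algebraic values.
\begin{enumerate}
\item If $\F\subseteq\sA$ or $\F\subseteq\sP$, then $\CSP(\F)$ is solvable in polynomial
time.
\item If neither inclusion holds and $\F\subseteq\widehat{\sM}$, then $\CSP(\F)$ is
\#P-hard, while $\PlCSP(\F)$ is solved in polynomial time by a holographic reduction to
the FKT algorithm.
\item In all other cases $\PlCSP(\F)$ is \#P-hard.
\end{enumerate}
\end{theorem}

Thus, unless all of \#P is computable in polynomial time, the problems that are hard in
general and easy in the plane are exactly those of item~2, and matchgates solve them all.

The theorem had several predecessors. Cai, Lu and Xia~\cite{CLX10} proved it for
real-valued symmetric functions, and Guo and Williams~\cite{GW} for complex-valued
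symmetric functions. The dichotomy without planarity is due to Cai, Lu and
Xia~\cite{CLX14}, extending among others the work of Dyer, Goldberg and Jerrum~\cite{DGJ}.
The proof of Cai and Fu, which is the only one known to us, reduces the general case to
three earlier dichotomies: those of \cite{CLX14} and~\cite{GW}, and the symmetric planar
$\CSP^2$ dichotomy of Cai, Fu, Guo and Williams~\cite{CFGW}. The reduction itself needs
several rounds of a tableau calculus, a classification of exceptional ternary functions,
and a case analysis of functions of arity four.

The proof given here needs none of these. From the literature it takes the known
algorithms, the basic properties of affine functions and matchgates, and Vadhan's theorem
on planar independent sets. The hardness parts of the dichotomies in \cite{CLX14}
and~\cite{GW} follow from it. The saving comes mainly from Theorem~\ref{thm:affine}, which
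reduces any non-affine function to one of two one-parameter families, with no auxiliary
functions and no parity assumption. Once one of these families is available, the other two
tractable classes are handled by a polynomial identity and by an elimination procedure.

Several ideas are borrowed. From \cite{CF} we keep the plan of arity reduction, the
movement between the two sides of the Hadamard transformation, and the use of the
four-variable equality as a source of hardness. The treatment of roots of unity in
Theorem~\ref{thm:ising} is the dual form of a gadget in~\cite{GW}. Lemma~\ref{lem:A} is
modeled on Reichardt's reduction of a non-stabilizer state to one qubit~\cite{Rei}, where
all stabilizer operations are free. The determinant argument in Lemma~\ref{lem:product}
is related to the theorem of Popescu and Rohrlich~\cite{PR} on extracting entangled pairs,
which Backens~\cite{Bac} applied to Holant problems. Five unary functions are used for
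the same purpose at arity three in~\cite{CF}, and Liu and Meng~\cite{LM} use a similar
identity on a small grid for quantum circuits. Lemma~\ref{lem:elim} is a counting analogue
of the theorem of Hebenstreit, Jozsa, Kraus, Strelchuk and Yoganathan~\cite{HJKSY} that
every pure non-Gaussian fermionic state is a magic state for matchgates. None of these
results is assumed below.

\section{Preliminaries}

\subsection{Problems and Definitions}

All scalars are complex algebraic numbers, $\ii^2=-1$, and $\mu_N$ is the group of $N$-th
roots of unity. A \emph{signature} of arity $n\ge1$ is a function on $\Z_2^n$, and $e_j$
is the $j$-th unit vector. A unary signature is written $[f(0),f(1)]$ and a binary one as a
$2\times2$ matrix. We use $I=\mat1001$, $X=\mat0110$, $Z=\mat100{-1}$, and the two families
\[
u_t=[1,t],\quad u_\infty=[0,1],\qquad\qquad
J_t=\begin{bmatrix}1&t\\t&1\end{bmatrix},\quad J_\infty=X .
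\]
We call $u_0$ and $u_\infty$ the \emph{pins}, and $J_t$ the \emph{Ising signatures}.
The equality signature of arity $k$ is $(=_k)$, and $\EQ=\{(=_k):k\ge1\}$.

An instance of $\PlHolant(\F)$ is a plane multigraph with a signature from $\F$ at each
vertex. The arguments of that signature are the incident edges, read counterclockwise from
a specified edge. The value of the instance is the sum, over all $0$-$1$ assignments to the
edges, of the product of the signature values. Arguments in $\PlCSP(\F)$ are ordered in the
same way. Regarding each variable as an equality vertex gives
\[
\PlCSP(\F)\equiv_T\PlHolant(\EQ\cup\F).
\]
For the reduction from right to left, subdivide each edge between two vertices labeled
from $\F$ with $(=_2)$, and merge adjacent equality vertices. As in~\cite{CF}, the set $\F$
may be infinite. Hardness then means hardness of a finite subset, and algorithms receive
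the tables of the signatures that occur in the instance.

\subsection{Realization and Holographic Reduction}

A \emph{planar gadget} is an instance with dangling edges in its outer face. Summing over
the internal edges gives its signature. Throughout the paper,
\[
\C=\{\text{scalar multiples of signatures of planar gadgets over }\EQ\cup\F\}.
\]
Adding finitely many members of $\C$ to $\F$ does not change the complexity of
$\PlCSP(\F)$. Two variables of a signature are \emph{neighbors} if they are cyclically
consecutive. The set $\C$ is closed under the following operations.
\begin{itemize}
\item Taking tensor products and rotating the variables. In particular, binary members can
be transposed.
\item Attaching a unary or binary member to any variable. Attaching $u_1=(=_1)$ sums the
variable out.
\item Identifying two neighbors, or multiplying pointwise by a unary member on one variable
or by a binary member on two neighbors. These operations use copies of $(=_3)$.
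\end{itemize}

Let $H=\frac1{\sqrt2}\mat111{-1}$. Put $\widehat f=H^{\otimes n}f$, and use the same
notation for sets of signatures. Since $H$ is symmetric and $H^2=I$, transforming every
vertex of a gadget transforms its signature, and leaves the value of a closed instance
unchanged. This is Valiant's Holant theorem~\cite{Val08} for the basis $H$. Hence
$\widehat\C$ is closed under planar gadgets, and $\PlHolant(\mathcal G)\le_T\PlCSP(\F)$ for
every finite $\mathcal G\subseteq\widehat\C$. The transform of $(=_k)$ is a multiple of
$\oplus_k$, the indicator of even Hamming weight. So $\widehat\C$ contains $\oplus_1=u_0$,
$\oplus_2=(=_2)$ and $\oplus_3$.

\subsection{Tractable Signature Sets}\label{sec:classes}

\paragraph{Affine signatures.}
The set $\sA$ consists of the signatures $c\cdot 1_S\cdot\ii^{Q}$, where $c$ is a scalar,
$1_S$ is the indicator of an affine subspace $S\subseteq\Z_2^n$, and $Q$ is an integer
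polynomial of degree at most two whose cross terms have even coefficients. The support of
a nonzero affine signature has size a power of two, and its nonzero values have ratios in
$\mu_4$. A signature with exactly two nonzero values is affine if their ratio is in
$\mu_4$. Each of $u_t$ and $J_t$ is affine exactly when $t\in\{0,\infty\}\cup\mu_4$.

We use the standard facts that $\sA$ is closed under tensor and pointwise products, affine
substitutions over $\Z_2$, and summing out a variable~\cite{CLX14,CC}. Consequently,
applying $H$ or $J_{\pm\ii}$ to a variable preserves $\sA$. Since $H^{-1}=H$ and
$J_\ii J_{-\ii}=2I$, these operations also preserve its complement.

\paragraph{Product-type signatures.}
The set $\sP$ consists of the pointwise products of unary signatures and relations
$x_j=x_k$ and $x_j\ne x_k$. A binary signature is in $\sP$ exactly when it is singular,
diagonal or antidiagonal. So a binary signature outside $\sP$ is invertible and has at
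least three nonzero entries.

\paragraph{Matchgate signatures.}
A matchgate is a weighted plane graph with $n$ external vertices on its outer face. Its
signature at $x\in\Z_2^n$ is the weighted sum of the perfect matchings that remain after
deleting the external vertices $j$ with $x_j=1$. The set $\sM$ consists of the scalar
multiples of these signatures. For $2\times2$ matrices $A$ and $B$, let $G(A,B)$ be the
signature of arity four with matrix
\[
\begin{bmatrix}
A_{00}&0&0&A_{01}\\ 0&B_{00}&B_{01}&0\\ 0&B_{10}&B_{11}&0\\ A_{10}&0&0&A_{11}
\end{bmatrix},
\]
where rows are indexed by $x_1x_2$ and columns by $x_4x_3$. It is a gate on two parallel
wires, and placing such gates in series multiplies their matrices. We use two standard
facts~\cite{Val02,Val08,CG}.
\begin{itemize}
\item[(M1)] $\sM$ is closed under planar gadgets and contains $u_\infty$ and every
$\oplus_k$.
\item[(M2)] $G(A,B)\in\sM$ if and only if $\det A=\det B$.
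\end{itemize}

\subsection{Known Algorithms and a Hard Problem}

\begin{theorem}[\cite{CLX14,Kas,Val08,CG}]\label{thm:alg}
The problems $\CSP(\sA)$ and $\CSP(\sP)$ are solvable in polynomial time. So is
$\PlHolant(\sM)$, by the FKT algorithm.
\end{theorem}

\begin{theorem}[Vadhan~\cite{Vad}]\label{thm:IS}
Counting the independent sets of a planar graph is \#P-hard. In particular,
$\PlCSP(\mat1110)$ is \#P-hard.
\end{theorem}

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
Let $w$ stand for either $u$ or $J$. Suppose $w_t\in\C$, where $t\notin\{0,\infty\}$ is not
a root of unity. Then $\PlCSP(\F\cup\{w_s:s\in S\})\le_T\PlCSP(\F)$ for every finite set
$S$ of scalars.
\end{lemma}
\begin{proof}
It suffices to add one $w_s$ at a time. The value of an instance with $m$ occurrences of
$w_s$ is a polynomial in $s$ of degree at most $m$. The $k$-th pointwise power of $w_t$ is
$w_{t^k}$, and it has a planar gadget of size $O(k)$. So the oracle evaluates the polynomial
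at the distinct points $t,t^2,\dots,t^{m+1}$, which determines it.
\end{proof}

To prove hardness in this situation, we may therefore enlarge $\F$ and assume that
$w_s\in\C$ for every scalar $s$.

\subsection{Outline of the Proof}

Suppose that $\F$ is contained in none of $\sA$, $\sP$ and $\widehat\sM$. We use each of
these three assumptions in one place. In Section~\ref{sec:affine}, $\F\not\subseteq\sA$
gives a non-affine $u_t$ or a non-affine $J_t$. In the first case
(Section~\ref{sec:unary}), $\F\not\subseteq\sP$ gives all unary signatures and a binary
signature outside $\sP$. In the second case (Section~\ref{sec:ising}), we obtain every
invertible matchgate $G(A,B)$, and $\F\not\subseteq\widehat\sM$ gives $(=_1)$ or $(=_4)$ on
the transformed side. In both cases we can then count planar independent sets.

\section{Arity Reduction for Non-Affine Signatures}\label{sec:affine}

For a signature $f$, a linear form $\ell$ over $\Z_2$, a bit $b$ and a vector $v\ne0$,
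define signatures of the same arity as $f$ by
\[
f_{\ell=b}(x)=\begin{cases}f(x)&\text{if }\ell(x)=b,\\0&\text{otherwise,}\end{cases}
\qquad\qquad f^{\pm v}(x)=f(x)\pm f(x+v).
\]
We will show that a few such restrictions and sums certify that $f$ is affine. Planar
gadgets need not provide restrictions with $b=1$, or sums with a minus sign. When one of
these is missing, we prove by induction the stronger statement that $\C$ lies in a subclass
of $\sA$. The subclasses are
\begin{align*}
\sL&=\{c\cdot1_U: U\text{ a linear subspace}\},\\
\sK&=\{c\cdot1_S: S\text{ an affine subspace}\},\\
\widehat\sK&=\{c\cdot(-1)^{m}\cdot1_U: U\text{ a linear subspace},\ m\text{ a linear form}\}.
\end{align*}
Each of $\sL,\sK,\widehat\sK,\sA$ contains $u_0$ and $u_1$, and is closed under tensor
products and invertible linear substitutions. Moreover, $\sK$ and $\sA$ are closed under
translations, while $\widehat\sK$ and $\sA$ are closed under multiplication by $(-1)^{x_j}$.

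\subsection{Three Local Tests}

In this subsection $\ell$ and $\ell'$ are distinct nonzero linear forms. Planarity plays
no role here.

\begin{lemma}\label{lem:L}
Let $\ell(v)=\ell'(v)=1$ and $\ell(w)\ne\ell'(w)$. If $f_{\ell=0}$, $f_{\ell'=0}$, $f^{+v}$
and $f^{+w}$ are in $\sL$, then $f\in\sL$.
\end{lemma}
\begin{proof}
Let $D=\{x:\ell(x)\ne\ell'(x)\}$. If $f$ vanishes on $D$, then $f$ is the restriction of
$f^{+w}$ to the hyperplane $\ell=\ell'$, so $f\in\sL$.

Otherwise $f_{\ell=0}$ or $f_{\ell'=0}$ is nonzero. Then $f(0)\neq0$, and we scale so that
$f(0)=1$. The two restrictions are now the indicators of subspaces $U$ and $U'$ with
$U\cap\ker\ell'=U'\cap\ker\ell$. Hence $U+U'$ meets $\ker\ell$ in $U$ and meets $\ker\ell'$
in $U'$. So $g=1_{U+U'}$ agrees with $f$ on $\ker\ell\cup\ker\ell'$.

This union contains $D$, and $D+v=D$. Thus $f^{+v}$ and $g^{+v}$ agree on $D$, and they do
not vanish identically there. Both are in $\sL$, and a subspace that meets $D$ is spanned
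by its points in $D$. Therefore $f^{+v}=g^{+v}$. Finally, if $\ell(x)=\ell'(x)=1$, then
$f(x+v)=g(x+v)$, and so $f(x)=g(x)$. Thus $f=g\in\sL$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $\ell(v)=1$ and $\ell'(v)=0$. If $f_{\ell=b}$ and $f_{\ell'=b}$ for $b=0,1$, and also
$f^{+v}$, are in $\sK$, then $f\in\sK$.
\end{lemma}
\begin{proof}
Two support points that agree on $\ell$ or on $\ell'$ have the same value. Suppose that
$x$ and $y$ are support points with $f(x)\ne f(y)$. Then they differ on both forms, and no
support point agrees with $x$ on one form and with $y$ on the other. So $\ell+\ell'$ is
constant on the support. Adding $v$ changes $\ell+\ell'$, so $f^{+v}$ takes both of the
nonzero values $f(x)$ and $f(y)$. This is a contradiction.

After scaling, $f$ is therefore $0$-$1$ valued. Let $S_b$ be the support of $f_{\ell=b}$.
We may assume that $S_0$ and $S_1$ are both nonempty. On $\ker\ell$ we have
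$f^{+v}=1_{S_0}+1_{S_1+v}$. Since $f^{+v}\in\sK$, the affine subspaces $S_0$ and $S_1+v$ are
either equal, or disjoint with affine union. In the latter case their sizes and the sum of
their sizes are powers of two, so they are complementary halves of the union. In both cases
$S_1$ is a translate of $S_0$. Hence $S_0\cup S_1$ is affine.
\end{proof}

\begin{lemma}\label{lem:A}
Let $\ell(v)=1$ and $\ell'(v)=0$. If $f_{\ell=b}$ and $f_{\ell'=b}$ for $b=0,1$, and also
$f^{+v}$ and $f^{-v}$, are in $\sA$, then $f\in\sA$.
\end{lemma}
\begin{proof}
Choose coordinates in which $\ell=x_1$, $\ell'=x_2$ and $v=e_1$. Let
$f_b=f(b,x_2,\dots,x_n)$. Then $f_0$, $f_1$ and $f_1\pm f_0$ are affine.

Suppose that $f_0$ and $f_1$ are linearly dependent, and $f\neq0$. Then $f=u\otimes g$ with
$u$ unary and $g$ affine. Choose $b$ with $f_{x_2=b}\ne0$. Fixing $x_2,\dots,x_n$ suitably
in this affine signature gives a nonzero multiple of $u$. So $u$ is affine, and so is $f$.

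Now suppose that they are independent. Write $f_0=c\cdot1_S\cdot\ii^Q$. We act on the
variables $x_2,\dots,x_n$ of $f$ in three steps: multiply by $\ii^{-Q}$, make $S$ a
coordinate subspace by an invertible affine substitution, and apply $H$ to the free
coordinates of that subspace. These operations are linear and invertible, and preserve
$\sA$ in both directions. So we may assume that $f_0$ is supported at the origin, with some
value $t\ne0$. Scale $f$ so that the nonzero values of $f_1$ lie in $\mu_4$. By
independence, $f_1$ has a support point other than the origin. At that point $f_1\pm f_0$
has modulus~$1$, and therefore
\[
f_1(0)+t,\ \ f_1(0)-t\ \in\ \mu_4\cup\{0\}.
\]
If $f_1(0)\ne0$, this contradicts $|f_1(0)+t|^2+|f_1(0)-t|^2=2+2|t|^2>2$. So $f_1(0)=0$ and
$t\in\mu_4$. The supports of $f_1$ and $f_1+f_0$ have sizes that are powers of two and
differ by one, so $f_1$ has a single support point. Thus $f$ has exactly two nonzero
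values, both in $\mu_4$, and $f\in\sA$.
\end{proof}

\subsection{Reduction to a Unary or Ising Signature}

\begin{theorem}\label{thm:affine}
If $\F\not\subseteq\sA$, then $\C$ contains a non-affine unary signature or a non-affine
Ising signature.
\end{theorem}
\begin{proof}
Assume that all unary and all Ising signatures in $\C$ are affine. We prove
$\C\subseteq\sA$ by induction on the arity.

Suppose first that $\C$ contains $u_\ii$ or $u_{-\ii}$. Taking powers, it contains $u_t$
for all $t\in\mu_4$. Let $f\in\C$ have arity $n\ge2$, and put $g=J_\ii^{\otimes n}f$. The
rows of $J_\ii$, their sum and their difference are multiples of $u_\ii,u_{-\ii},u_1$ and
$u_{-1}$. By induction, attaching any of these to a variable of $f$ gives an affine
signature. Hence every $g_{x_j=b}$ and $g^{\pm e_j}$ is affine. Lemma~\ref{lem:A}, with
$\ell=x_1$, $\ell'=x_2$ and $v=e_1$, gives $g\in\sA$. So $f\in\sA$.

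From now on, every unary signature in $\C$ is a multiple of a pin or of $u_{\pm1}$. We
define a set $T$ according to two cases.
\begin{itemize}
\item[(I)] $\C$ contains a pin. Exchanging the values $0$ and $1$ in all signatures if
necessary, we assume that $u_0\in\C$. Put $T=\{t:u_t\in\C\}$.
\item[(II)] $\C$ contains no pin. Put $T=\{t:J_t\in\C\}$.
\end{itemize}
In both cases we show that $\C$ is contained in the class $\sB\subseteq\sA$ given by
\[
\begin{array}{c|cc}
 & \infty\notin T & \infty\in T\\ \hline
-1\notin T & \sL & \sK\\
-1\in T & \widehat\sK & \sA
\end{array}
\]

\emph{Base of the induction.}
In case (I) the base is arity one, where the claim is immediate from
$T\subseteq\{0,1,-1,\infty\}$.

In case (II) the base is arity at most two. If $T$ contains $t=\pm\ii$, then the pointwise
square of $J_t$ is $J_{-1}$ and its matrix square is a multiple of $J_\infty$, so
$\sB=\sA$. It follows that $J_t\in\sB$ for all $t\in T$. If $u_{-1}\in\C$, then
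$J_{-1}=u_{-1}\otimes u_{-1}\in\C$, so $-1\in T$ and $u_{-1}\in\sB$. This covers the unary
members.

Let $f\in\C$ be binary and let $h=\widehat f$. If $h$ is diagonal, then $f$ is a multiple
of an Ising signature, so $f\in\sB$. Otherwise we may assume $h_{01}\ne0$, by transposing.
In case (II) every unary member of $\widehat\C$ is a multiple of a pin. Attaching $u_0$ to
the first variable of $h$ gives $[h_{00},h_{01}]$, so $h_{00}=0$ and
$u_\infty\in\widehat\C$. Attaching $u_\infty$ to the second variable gives
$[h_{01},h_{11}]$, so $h_{11}=0$. Now $u_\infty\in\widehat\C$ means $u_{-1}\in\C$. So
$(-1)^{x_1}f$ is in $\C$, and its transform $Xh$ is diagonal. Therefore
$(-1)^{x_1}f\in\sB$. Since $-1\in T$, also $f\in\sB$.

\emph{Inductive step.}
Let $f\in\C$ have arity $n$, with $n\ge2$ in case (I) and $n\geq3$ in case (II). Each
gadget below has arity $n-1$, so its signature is in $\sB$. By the closure properties of
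$\sB$, so is the corresponding signature of arity~$n$.
\begin{itemize}
\item Summing out $x_j$ gives $f^{+e_j}\in\sB$. Identifying $x_j$ with $x_{j+1}$ gives
$f_{x_j+x_{j+1}=0}\in\sB$. In case (I), attaching $u_0$ gives $f_{x_j=0}\in\sB$.
\item If $-1\in T$, then $f^{-e_j}\in\sB$. In case (I), attach $u_{-1}$. In case (II),
multiply by $J_{-1}(x_j,x_k)=(-1)^{x_j+x_k}$ for a neighbor $x_k$, and sum out $x_j$. The
extra factor $(-1)^{x_k}$ does not affect membership in $\sB$.
\item If $\infty\in T$, then in case (I) attaching $u_\infty$ gives $f_{x_j=1}\in\sB$. In
case (II), attaching $J_\infty$ to $x_{j+1}$ and then identifying gives
$f_{x_j+x_{j+1}=1}\in\sB$.
\end{itemize}
When $\sB=\widehat\sK$ we work with $h=\widehat f$. The restrictions $h_{x_j=0}$ and
$h_{x_j=1}$ are multiples of the transforms of $f^{+e_j}$ and $f^{-e_j}$. The sum $h^{+v}$
is a multiple of the transform of $f_{v\cdot x=0}$. In every case, the list above now
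supplies all hypotheses of the lemma named in the following table.
\[
\begin{array}{c|l|l|l}
\sB & \text{apply} & \text{case (I): }\ell,\ \ell';\ v\ (,w)
    & \text{case (II): }\ell,\ \ell';\ v\ (,w)\\ \hline
\sL & \text{Lemma~\ref{lem:L} to }f & x_1,\ x_1+x_2;\ e_1,\ e_2
    & x_1+x_2,\ x_2+x_3;\ e_2,\ e_1\\
\sK & \text{Lemma~\ref{lem:K} to }f & x_1,\ x_2;\ e_1 & x_1+x_2,\ x_2+x_3;\ e_1\\
\widehat\sK & \text{Lemma~\ref{lem:K} to }h & x_1,\ x_2;\ e_1 & x_1,\ x_3;\ e_1+e_2\\
\sA & \text{Lemma~\ref{lem:A} to }f & x_1,\ x_2;\ e_1 & x_1+x_2,\ x_2+x_3;\ e_1
\end{array}
\]
Hence $f\in\sB$.
\end{proof}

\section{When $\C$ Contains a Non-Affine Unary Signature}\label{sec:unary}

In this section let $\Omega=\{t\notin\{0,\infty\}:u_t\in\C\}$. This set is closed under
multiplication.

\subsection{Arity Reduction for Non-Product-Type Signatures}

\begin{lemma}\label{lem:binary}
Suppose $\Omega=\mu_N$, where $N=3$ or $N\ge5$. Then every binary signature in $\C$ is in
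$\sP$, and its nonzero entries have ratios in $\mu_N$.
\end{lemma}
\begin{proof}
Suppose that $B\in\C$ is invertible and has at least three nonzero entries.

Assume first that $\C$ has no pin. Then for $t\in\mu_N$, the vector $Bu_t$ is a multiple of
$u_{\varphi(t)}$ with $\varphi(t)\in\mu_N$. So the M\"obius map $\varphi$ defined by $B$
permutes $\mu_N$. As $N\ge3$, it maps the unit circle onto itself, and it preserves or
reverses the cyclic order. Hence it agrees on $\mu_N$, and so everywhere, with
$t\mapsto\omega t$ or $t\mapsto\omega/t$ for some $\omega$. Then $B$ is diagonal or
antidiagonal, a contradiction.

By symmetry we may now assume $u_0\in\C$. The first row, the first column and the diagonal
of $B$ are unary members of $\C$. If $B_{00}\ne0$, it follows that all nonzero entries lie
in $B_{00}\mu_N$. If $B_{00}=0$, the first row gives $u_\infty\in\C$. Then the second row
and the second column are in $\C$, and all nonzero entries lie in $B_{11}\mu_N$. In either
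case, after multiplying by a scalar and by unary members of $\C$, one row of $B$ is $(1,1)$
and the other is $(1,s)$ or $(s,1)$, where $s\in\mu_N\cup\{0\}$ and $s\ne1$.

The row sums $2$ and $1+s$ form a unary member of $\C$. Since $|1+s|<2$, we must have
$s=-1$. But then, for a primitive $N$-th root of unity $\omega$, the vector $Bu_\omega$ has
entries $1+\omega$ and $\pm(1-\omega)$. These are nonzero and have different moduli,
because $\omega\notin\mu_4$. This is again a contradiction.

So every binary $B\in\C$ is in $\sP$. If $B$ is diagonal or antidiagonal, summing out a
variable gives a unary signature with the same nonzero entries. If $B=u\otimes u'\neq0$,
attaching a $u_t$ that does not annihilate one factor shows that the other factor is in
$\C$. This proves the claim about ratios.
\end{proof}

The next lemma compensates for the small size of $\mu_3$.

\begin{lemma}\label{lem:three}
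Suppose $\Omega=\mu_3$. Let $g\in\C$ be ternary, with variables $x,y,z$ in either cyclic
order. If $g(a,b,0)+\tau g(a,b,1)=0$ for some bits $a,b$ and some $\tau\in\mu_3$, then
$g(a,b,0)=g(a,b,1)=0$.
\end{lemma}
\begin{proof}
Multiplying $g$ by $u_\tau(z)$, we may take $\tau=1$. Suppose that
$g(a,b,0)=-g(a,b,1)\ne0$. Any two of the three variables are neighbors and can be
identified. By Lemma~\ref{lem:binary}, nonzero entries of a binary member of $\C$ have
ratios in $\mu_3$, which does not contain $-1$. Applied to $g(x,x,z)$, this shows $a\ne b$.

Put $\gamma=g(a,b,a)=-g(a,b,b)$. The value $g(a,a,a)$ occurs together with $\gamma$ in
$g(x,y,x)$, and together with $-\gamma$ in $g(x,y,y)$. So $g(a,a,a)=0$. For $t\in\mu_3$,
attach to $y$ the unary signature with value $1$ at $a$ and value $t$ at $b$. The result has
entries $t\gamma$ and $g(a,a,b)-t\gamma$, so
\[
\frac{g(a,a,b)}{t\gamma}-1\in\mu_3\cup\{0\}\qquad\text{for all }t\in\mu_3 .
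\]
These three numbers sum to $-3$, but each has real part at least $-\frac12$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose $\Omega=\mu_3$ or $|\Omega|\ge5$. If every binary signature in $\C$ is in $\sP$,
then $\C\subseteq\sP$.
\end{lemma}
\begin{proof}
Suppose not, and let $f\in\C\setminus\sP$ have least arity $n$. Then $n\ge3$. Consider the
multilinear polynomial
\[
p=\sum_x f(x)\,t_1^{x_1}\cdots t_n^{x_n}=p_0+t_1p_1 ,
\]
where $p_0$ and $p_1$ do not involve $t_1$. Fix $j\ge2$ and write
$p=\sum_{a,b}B_{ab}\,t_1^at_j^b$. The entries of the matrix $B$ are multilinear polynomials
in the other $n-2$ variables. We claim that $\det B=0$.

Suppose that both diagonal entries, or both off-diagonal entries, of $B$ are the zero
polynomial. Then $f$ is the product of $\sum_{x_j}f$ with the relation $x_1\ne x_j$ or
$x_1=x_j$. By minimality $\sum_{x_j}f\in\sP$, so $f\in\sP$, a contradiction. We can
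therefore choose a nonzero diagonal entry $D$ and a nonzero off-diagonal entry $E$.

For $\tau\in\Omega^{n-2}$, the binary signature $B(\tau)$ is obtained by attaching unary
members of $\C$ to $f$. So it is singular, diagonal or antidiagonal. Hence
$D\cdot E\cdot\det B$ vanishes on $\Omega^{n-2}$. This polynomial has degree at most four
in each variable. If $|\Omega|\ge5$ it must be zero, and so $\det B=0$.

Now let $\Omega=\mu_3$. Suppose an entry of $B$ vanishes at a point of $\Omega^{n-2}$. By
Lemma~\ref{lem:three}, it still vanishes after any one coordinate of the point is changed.
So it vanishes on all of $\Omega^{n-2}$, and is the zero polynomial. Thus $D$ and $E$ have
no zeros on $\Omega^{n-2}$, and $\det B$ vanishes there. Its degree in each variable is at
most two, so again $\det B=0$. This proves the claim.

Since $\det B=p_0\,\partial p_1/\partial t_j-p_1\,\partial p_0/\partial t_j$ and $j$ was
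arbitrary, either $p_0=0$ or $p_1/p_0$ is constant. Hence $f=u\otimes g$ with $u$ unary.
Attaching to $x_1$ a member of $\C$ that does not annihilate $u$ shows that $g\in\C$. By
minimality $g\in\sP$, and so $f\in\sP$, a contradiction.
\end{proof}

\subsection{Hardness}

\begin{lemma}\label{lem:nand}
If $\C$ contains $u_t$ for every scalar $t\ne0$, and a binary signature $B\notin\sP$, then
$\PlCSP(\F)$ is \#P-hard.
\end{lemma}
\begin{proof}
Let $B=\mat abcd$. For $t\neq0$, the set $\C$ contains
\[
W=B\diag(1,t)B^{\mathsf T}=
\begin{bmatrix}a^2+tb^2&ac+tbd\\ ac+tbd&c^2+td^2\end{bmatrix}.
\]
At least three of $a,b,c,d$ are nonzero, so no entry of $W$ vanishes identically in $t$.
Also
\[
s=\frac{W_{00}W_{11}}{W_{01}^2}=1+\frac{t\,(\det B)^2}{(ac+tbd)^2}
\]
is a nonconstant function of $t$. Choose $t$ so that all entries are nonzero and
$s\ne\pm1$. Scaling the rows and columns of $W$ by unary signatures gives
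$\mat111s\in\C$. Then $\C$ contains
\[
\begin{bmatrix}1&1\\1&s\end{bmatrix}
\begin{bmatrix}1&0\\0&-s^{-2}\end{bmatrix}
\begin{bmatrix}1&1\\1&s\end{bmatrix}
=\begin{bmatrix}1-s^{-2}&1-s^{-1}\\1-s^{-1}&0\end{bmatrix}.
\]
Scaling once more gives $\mat1110\in\C$, and Theorem~\ref{thm:IS} applies.
\end{proof}

\begin{theorem}\label{thm:unary}
Let $\F$ be finite. If $\C$ contains a non-affine unary signature and
$\F\not\subseteq\sP$, then $\PlCSP(\F)$ is \#P-hard.
\end{theorem}
\begin{proof}
We have $\Omega\not\subseteq\mu_4$. The set $\Omega$ lies in the number field generated by
the values of $\F$, and this field has finitely many roots of unity. So either
$\Omega=\mu_N$ with $N=3$ or $N\ge5$, or else $\Omega$ contains an element that is not a
root of unity and is infinite. In both cases Lemma~\ref{lem:product} gives a binary
signature in $\C\setminus\sP$. Lemma~\ref{lem:binary} then rules out the first case. By
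Lemma~\ref{lem:interp} we may assume that $\C$ contains every $u_t$, and
Lemma~\ref{lem:nand} applies.
\end{proof}

\section{When $\C$ Contains a Non-Affine Ising Signature}\label{sec:ising}

\subsection{Arity Reduction for Non-Matchgate Signatures}

\begin{lemma}\label{lem:gates}
Suppose $J_t\in\C$ for every scalar $t$. Then $\widehat\C$ contains $\diag(1,s)$ for every
$s\ne0$, and $G(A,B)$ whenever $\det A=\det B\ne0$.
\end{lemma}
\begin{proof}
Since $\widehat{J_t}=\diag(1+t,1-t)$, we have $\diag(1,s)\in\widehat\C$ for $s\ne-1$.
Squaring $\diag(1,\ii)$ gives the case $s=-1$. Placing two of these on parallel wires gives
\begin{equation}\label{eq:diag}
\diag(1,s)\otimes\diag(1,s')=G\bigl(\diag(1,ss'),\diag(s',s)\bigr)\in\widehat\C .
\end{equation}
In $\C$, two parallel wires joined by $J_t$ through two copies of $(=_3)$ have the matrix
$\diag(1,t,t,1)=\frac{1+t}2I\otimes I+\frac{1-t}2Z\otimes Z$. The transformation replaces
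$Z$ by $X$. So $G(R,R)\in\widehat\C$ for every invertible $R$ of the form
$\mat\alpha\beta\beta\alpha$.

The gates \eqref{eq:diag}, the gates $G(R,R)$ and their nonzero multiples form a set closed
under inversion. So the group $\Gamma$ they generate lies in $\widehat\C$. A matrix in
$\mathrm{GL}_2$ with four nonzero entries becomes some $R$ after its rows and columns are
scaled, and every matrix in $\mathrm{GL}_2$ is a product of two such matrices. Therefore
both projections $G(A,B)\mapsto A$ and $G(A,B)\mapsto B$ map $\Gamma$ onto $\mathrm{GL}_2$.
It follows that $\{A:G(A,I)\in\Gamma\}$ and $\{B:G(I,B)\in\Gamma\}$ are normal subgroups of
$\mathrm{GL}_2$. Both contain $\diag(1/s,s)$ for all $s\neq0$, by \eqref{eq:diag} with
$s'=s$ and with $s'=1/s$. A noncentral normal subgroup of $\mathrm{GL}_2$ contains
$\mathrm{SL}_2$, so $G(A,B)\in\Gamma$ whenever $\det A=\det B=1$. Multiplying by
\eqref{eq:diag} with $s'=1$ gives any other common determinant.
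\end{proof}

\begin{lemma}\label{lem:elim}
Suppose $J_t\in\C$ for every scalar $t$. If $\F\not\subseteq\widehat\sM$, then $\widehat\C$
contains $(=_1)$ or $(=_4)$.
\end{lemma}
\begin{proof}
Take $h\in\widehat\C\setminus\sM$, of arity $n$. Apply a gate $G(A,B)$ with
$\det A=\det B\ne0$ to two neighboring variables of $h$. The result is in $\widehat\C$ by
Lemma~\ref{lem:gates}. It is not in $\sM$, because the inverse gate is in $\sM$ by (M2) and
would give $h\in\sM$ by (M1). We use such gates to simplify $h$.

The gate $G(X,X)$ flips two neighboring bits. With it we move a support point of $h$ to $0$
or to $e_1$. If we still have $h(0)=0$, then attaching $u_0$ to $x_2,\dots,x_n$ gives
$u_\infty\in\widehat\C$. Attaching $u_\infty$ to $\oplus_3$ gives
$X\in\widehat\C\cap\sM$, and we use $X$ to flip $x_1$. So we may assume $h(0)=1$.

Next we clear the entries of Hamming weight two. The gate $G(Z,X)$ exchanges two
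neighboring variables up to signs. It fixes $h(0)$ and permutes the entries of weight two
up to signs. So we can move any nonzero entry of weight two to a position $e_j+e_{j+1}$.
The gate $G(\mat10\theta1,I)$ on $x_j,x_{j+1}$ adds $\theta$ to $h(e_j+e_{j+1})$, and
changes no other entry of weight at most two. A suitable $\theta$ therefore lowers the
number of nonzero entries of weight two. We repeat this until none is left.

Since $u_0^{\otimes n}\in\sM$, the signature $h$ has a support point $x\neq0$. Choose one of
least weight $k$. Then $k\ne2$. Attach $u_0$ to every variable at which $x$ is $0$. The
result has arity $k$, takes the value $1$ at $0\cdots0$ and some $c\ne0$ at $1\cdots1$, and
vanishes elsewhere. Applying $\diag(1,1/c)$ to one variable gives $(=_k)\in\widehat\C$.
Joining two neighboring edges of $(=_k)$ gives $(=_{k-2})$. In this way we reach $(=_1)$ if
$k$ is odd, and $(=_4)$ if $k$ is even.
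\end{proof}

\subsection{Hardness}

\begin{theorem}\label{thm:ising}
If $\C$ contains a non-affine Ising signature and $\F\not\subseteq\widehat\sM$, then
$\PlCSP(\F)$ is \#P-hard.
\end{theorem}
\begin{proof}
Let $J_t\in\C$ with $t\notin\{0,\infty\}\cup\mu_4$. If $t$ is a root of unity, then
$0<|\operatorname{Re}t|<1$, and the matrix square of $J_t$ is a multiple of $J_{t'}$ with
$t'=2t/(1+t^2)=1/\operatorname{Re}t$. This $t'$ is not a root of unity. So by
Lemma~\ref{lem:interp} we may assume that $\C$ contains every $J_t$, and
Lemma~\ref{lem:elim} applies.

Suppose $(=_1)\in\widehat\C$. Together with $u_0$ and the matrices $\diag(1,s)$, this gives
$u_s\in\widehat\C$ for every scalar $s$. Transforming back, $u_t\in\C$ for all $t\ne-1$,
and $u_{-1}$ is the pointwise square of $u_\ii$. Since $J_2\in\C\setminus\sP$,
Lemma~\ref{lem:nand} gives hardness.

Suppose $(=_4)\in\widehat\C$. A chain of copies of $(=_4)$ realizes $(=_{2d})$ for every
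$d\geq2$, and we have $(=_2)$. By Lemma~\ref{lem:gates}, $\widehat\C$ also contains
$G(A,X)$ with $A=\mat1110$. Take a plane graph, which we may assume has no isolated
vertices. Put $(=_{2d})$ at each vertex of degree $d$. Replace each edge by two parallel
wires that pass through one copy of $G(A,X)$. In a nonzero term of the resulting planar
Holant instance, the two wires on either side of a gate carry equal bits. So the gate
contributes the entry of $A$ indexed by the bits of its two endpoints. The value of the
instance is therefore the number of independent sets of the graph, and
Theorem~\ref{thm:IS} applies.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\F$ be any set of signatures on Boolean variables with complex algebraic values. If
$\F\subseteq\sA$, $\F\subseteq\sP$ or $\F\subseteq\widehat\sM$, then $\PlCSP(\F)$ is
solvable in polynomial time. Otherwise it is \#P-hard.
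\end{theorem}
\begin{proof}
The algorithms for $\sA$ and $\sP$ are those of Theorem~\ref{thm:alg}. If
$\F\subseteq\widehat\sM$, then $\widehat\EQ\cup\widehat\F\subseteq\sM$ by (M1). So the
holographic transformation by $H$ reduces $\PlCSP(\F)$ to $\PlHolant(\sM)$, which the FKT
algorithm solves.

Suppose that none of the three inclusions holds. Keeping one witness for each, we may
assume that $\F$ is finite. By Theorem~\ref{thm:affine}, $\C$ contains a non-affine unary
signature or a non-affine Ising signature. Theorem~\ref{thm:unary} gives hardness in the
first case, and Theorem~\ref{thm:ising} in the second.
\end{proof}

The hardness theorem of Cai, Lu and Xia~\cite{CLX14} for general instances is a
consequence.

\begin{corollary}\label{cor:general}
If $\F\not\subseteq\sA$ and $\F\not\subseteq\sP$, then $\CSP(\F)$ is \#P-hard.
\end{corollary}
\begin{proof}
The crossover signature $\mathfrak X=G(I,X)$ is the indicator of $x_1=x_3$ and $x_2=x_4$.
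It is a tensor product of two copies of $(=_2)$, so $\widehat{\mathfrak X}=\mathfrak X$.
Since $\det I\ne\det X$, (M2) gives $\mathfrak X\notin\widehat\sM$. By
Theorem~\ref{thm:main}, $\PlCSP(\F\cup\{\mathfrak X\})$ is \#P-hard. It reduces to
$\CSP(\F)$: delete each occurrence of $\mathfrak X$ and merge the variables that it equates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Item~1 is part of Theorem~\ref{thm:alg}. In item~2, the hardness is
Corollary~\ref{cor:general} and the holographic algorithm is the one in the proof of
Theorem~\ref{thm:main}. Item~3 is the hardness part of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
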